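\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the Polyhedral Characterization\\ of Unique Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of paths is \emph{strongly metrizable} if some real edge weights make all of its members unique shortest paths.
Bodwin showed that a simple and consistent system has this property exactly when it avoids a family of patterns read off from two-colored polyhedra.
His proof passes through two intermediate characterizations, one by rigid multiflows and one by boundaries of reduced weighted path systems.

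We give a short, self-contained proof that needs neither. Specifically:
\begin{itemize}
\item We show that a simple system that is not strongly metrizable has a list of paths, possibly with repeats, that can \emph{all} be rerouted without changing the total use of any edge.
\item We draw each path and its new route as the two halves of the boundary of a disc. Gluing these discs, in any way that respects their labels, produces the polyhedron. The argument is the same for directed and undirected systems.
\end{itemize}
We also show, by a separate covering argument, that the polyhedra can be taken to be polyhedral maps, in which two faces meet in at most a vertex or an edge.
\end{abstract}

\tableofcontents
\pagebreak

\section{Introduction}

Given a collection of paths, when can we weight the edges so that each path is the only shortest route between its endpoints?
Bodwin \cite{Bodwin19} answered this question with a complete list of forbidden patterns, which come from two-colored cell decompositions of surfaces.
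The purpose of this paper is to give a short proof of his theorem.
We begin by recalling his definitions.

\begin{definition}[Path Systems]
A \emph{path} is a nonempty finite sequence of nodes, possibly with repeats. Its \emph{steps} are its pairs of consecutive nodes, and it is an $s \leadsto t$ path if it starts at $s$ and ends at $t$.
A \emph{path system} $S=(V,\Pi)$ consists of a finite node set $V$ and a finite set $\Pi$ of paths over $V$.
\end{definition}

\begin{definition}[Strong Metrizability]
A \emph{witness} for $S=(V,\Pi)$ is a directed graph on $V$ with real edge weights that contains every $\pi\in\Pi$, and in which $\pi$ is strictly shorter than every other path with the same endpoints.
If a witness exists, then $S$ is \emph{strongly metrizable}.
\end{definition}

Two necessary conditions are folklore.
The system must be \emph{simple}: no path visits a node twice.
It must also be \emph{consistent}: any two paths that visit $u$ and later $v$ agree between $u$ and $v$.
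The remaining conditions are stated using the following notion of containment.

\begin{definition}[Subsystems]
A \emph{subsystem} of $S$ is any system obtained from $S$ by a sequence of operations of three kinds: removing a path; removing a node, both from the node set and from every path; and cutting a path at an internal node $v$ into a prefix that ends at $v$ and a suffix that starts at $v$.
\end{definition}

\subsection{The Forbidden Subsystems}

Bodwin's first example is the simple, consistent system in the top row below.
\begin{equation}\label{eq:oct}
\begin{array}{lcccc}
\text{paths:} & (ace) & (adf) & (bde) & (bcf)\\
\text{alternatives:} & (ade) & (acf) & (bce) & (bdf)
\end{array}
\end{equation}
In a witness, each path would be shorter than the alternative beneath it.
This is impossible, since the two rows use the same eight steps.
The eight triples are the faces of an octahedron, and the two rows two-color these faces.
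The general pattern is as follows.

\begin{definition}[Two-Colored Polyhedra]
An \emph{abstract polyhedron} is a nonempty compact connected surface without boundary, together with a finite cell decomposition into vertices, edges, and faces.
It is \emph{two-colored} if its faces are designated \emph{colorful} or \emph{gray} so that every edge borders one face of each kind.
\end{definition}

\begin{definition}[Oriented Polyhedral Pairs]\label{def:pair}
Let $Q$ be an oriented two-colored abstract polyhedron in which some edges are marked as \emph{endpoint edges}, exactly one on each face (the \emph{arc agreement property}).
Each face \emph{spells} a path, which runs from one end of its endpoint edge to the other along the rest of its boundary, clockwise for a colorful face and counterclockwise for a gray face.
Let $T$ and $T'$ be the systems on the vertices of $Q$ spelled by the colorful and gray faces, respectively.
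If $T\ne T'$, then $(T,T')$ is an \emph{oriented polyhedral pair}.
\end{definition}

For a map $\phi$ from the nodes of $T$ to a set $U$, the \emph{image} $\phi(T)$ is the system on $U$ obtained by applying $\phi$ to every entry of every path.

\begin{theorem}[Directed Characterization \cite{Bodwin19}]\label{thm:dir}
The following are equivalent for a path system $S$:
\begin{enumerate}
\item $S$ is strongly metrizable.
\item $S$ is simple and consistent, and whenever $(T,T')$ is an oriented polyhedral pair and $\phi$ is a vertex map with $\phi(T)\ne\phi(T')$, neither $\phi(T)$ nor $\phi(T')$ is a subsystem of $S$.
\end{enumerate}
\end{theorem}

\subsection{The Undirected Setting}

In an \emph{undirected} path system, each path is identified with its reversal, steps are unordered pairs, and a witness must be an undirected graph.
A \emph{non-oriented polyhedral pair} is a pair of undirected systems as in Definition \ref{def:pair}, except that $Q$ need not be orientable and each face may be read in either direction.

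\begin{theorem}[Undirected Characterization \cite{Bodwin19}]\label{thm:undir}
Theorem \ref{thm:dir} holds for undirected path systems, with non-oriented polyhedral pairs in place of oriented ones.
\end{theorem}

\subsection{A New Proof}

The proof in \cite{Bodwin19} begins with Gordan's Lemma and ends by gluing polygons, and we take both ideas from there.
Most of its length lies between these two points.
The certificate from Gordan's Lemma is converted into a multiflow.
The multiflow is decomposed into a weighted path system, which is normalized by four reduction operations and compared to $S$ by a boundary operator.
Common paths are then canceled, cycles are reattached, and paths are matched by their endpoints.
Both directions of the theorem rely on the resulting intermediate characterizations.

Our proof removes this middle part, using three observations.
\begin{itemize}
\item \textbf{Cycles need no constraints of their own.}
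If we keep only the edges that $S$ uses, then every cycle touches a path of $S$.
The cycle has positive weight exactly when that path is shorter than its detour around the cycle.
So every constraint compares a path with one alternative, and an integer certificate is just a list of such pairs, as in \eqref{eq:oct}.

\item \textbf{The pairs can be glued as they are.}
Each pair becomes one disc, whose diameter is its endpoint edge, so arc agreement is automatic.
By consistency, none of the alternatives belongs to $S$.
So $\phi(T)\ne\phi(T')$ is automatic as well, on every component of the glued surface.

\item \textbf{Necessity needs no duality.}
The summation that rules out \eqref{eq:oct} applies directly to any image of any polyhedral pair that occurs as a subsystem.
\end{itemize}

As in \cite{Bodwin19}, the polyhedra in the two theorems may have faces with two sides, faces that touch themselves, and parallel edges (so two faces may even spell the same path).
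Bodwin discusses the removal of these degeneracies as an optional cleanup.
We do the same by a different method, which also controls how faces intersect.
Call an abstract polyhedron a \emph{polyhedral map} (see \cite{BS}) if every face is bounded by a simple cycle on at least three vertices, no two edges have the same ends, and any two distinct faces meet in nothing, a single vertex, or a single edge.

\begin{theorem}[Polyhedral Maps Suffice]\label{thm:maps}
Theorems \ref{thm:dir} and \ref{thm:undir} remain true if only the pairs arising from polyhedral maps are forbidden.
\end{theorem}

Theorem \ref{thm:maps} is not used in the proof of the main theorems.
We do not revisit the other supplements in \cite{Bodwin19}, such as the variant with shadow-safe maps and minimal obstructions, or the acyclic setting.

\subsection{Other Related Work}

\paragraph{Certificates of Non-Metrizability.}
We know of no proof of Theorems \ref{thm:dir} and \ref{thm:undir} other than Bodwin's, but certificates obtained by adding up path inequalities are well established, and we do not claim them as new.
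Bodwin himself describes rerouting informally, to motivate rigid multiflows.
Cizma and Linial \cite{CL22} use such sums to exhibit non-metrizable graphs.
For undirected systems with a path between every two nodes, they later gave a dual characterization in terms of triangle inequalities \cite{CL25}.
Chen, Pylyavskyy, and Tan \cite{CPT26} scale a Farkas certificate into two collections of paths, in order to realize prescribed distances in planar graphs.
The same inverse problem is studied in network routing; see for example \cite{Bley07,BH09}.

\paragraph{Weighted Voting.}
The characterization in Section \ref{sec:reroute} has the same form as the theorem of Taylor and Zwicker \cite{TZ92}, refining work of Elgot, that a voting game is weighted exactly when no list of winning coalitions can all become losing by trading players.

\paragraph{Coverings of Maps.}
The construction behind Theorem \ref{thm:maps} is a mod-$2$ instance of the standard voltage construction of branched coverings \cite{GT87,ARSS94}, applied to the dual graph.

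\subsection{Paper Outline}

Section \ref{sec:background} records four standard facts.
Section \ref{sec:reroute} proves two lemmas about reroutings.
Section \ref{sec:main} deduces the main theorems, using one lemma for each direction, and ends with the optional cleanup.

\section{Paths, Inequalities, and Surfaces}\label{sec:background}

Everything in this section and the next applies to both the directed and the undirected setting.

\subsection{Facts about Shortest Paths}

We write $w(p)$ for the length of a path $p$ under edge weights $w$.
A \emph{simple cycle} is a path with at least one step whose first and last nodes coincide, and which has no other repeats.
In an undirected graph, this includes $(u,v,u)$ for every edge $\{u,v\}$.

\begin{fact}\label{fct:sub}
A contiguous subpath of a unique shortest path is a unique shortest path.
Consequently, every strongly metrizable system is simple and consistent.
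\end{fact}
\begin{proof}
An alternative to the subpath that is no longer could be substituted into the whole path.
This gives the first claim, and consistency follows.
A repeated node $v$ would give a unique shortest $v\leadsto v$ path $c$ with at least one step.
Comparing $c$ with zero laps and with two laps of itself gives $w(c)<0$ and $w(c)<2w(c)$, a contradiction.
\end{proof}

\begin{fact}\label{fct:finite}
Suppose that all simple cycles of a graph have positive length.
If a simple path is strictly shorter than all other simple paths with its endpoints, then it is a unique shortest path.
\end{fact}
\begin{proof}
A non-simple path can be made simple by repeatedly cutting out simple cycles, and each cut makes it strictly shorter.
\end{proof}

\subsection{Facts about Algebra and Topology}

\begin{lemma}[Gordan's Lemma \cite{Gordan73}, Integer Form]\label{lem:gordan}
Let $a_1,\dots,a_m\in\mathbb{Z}^d$.
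Either some $w\in\mathbb{R}^d$ has $\langle w,a_j\rangle>0$ for all $j$, or $\sum_j y_ja_j=0$ for some nonnegative integers $y_j$, not all zero.
\end{lemma}
\begin{proof}
Assume $m\ge1$, and let $w$ be the point of the convex hull of the $a_j$ that is closest to the origin.
Moving from $w$ towards $a_j$ cannot decrease the norm, so $\langle w,a_j\rangle\ge\|w\|^2$.
If $w\neq0$, we are done.
If $w=0$, then the polytope $\{y\ge0 : \sum_j y_j=1,\ \sum_j y_ja_j=0\}$ is nonempty.
Its vertices are rational, so we may take one and clear denominators.
\end{proof}

A \emph{polygon} is a closed disc whose boundary is divided by \emph{corners} into two or more \emph{sides}.

\begin{fact}[Gluing Polygons; see e.g.\ {\cite[Chapter 3]{MT01}}]\label{fct:glue}
Take finitely many disjoint polygons, partition their sides into pairs, and identify the two sides in each pair by a homeomorphism.
The result is a compact surface without boundary, possibly disconnected, with a cell decomposition whose faces are the polygons.
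If the polygons are oriented and induce opposite directions on each pair of identified sides, then their orientations together orient the surface.
\end{fact}

The only points that need a check are the vertices.
Each corner meets two ends of sides, and each of these is identified with exactly one other.
So the corners at a vertex close up into a single ring, which forms a disc around that vertex.

\section{A Rerouting-Based Characterization of Strong Metrizability}\label{sec:reroute}

For a path $p$, let $\chi(p)$ be the integer vector that counts how often $p$ takes each step.
Thus $w(p)=\langle w,\chi(p)\rangle$.

\begin{definition}[Reroutings]
A \emph{rerouting} of $S=(V,\Pi)$ is a nonempty list of pairs $(\pi_1,q_1),\dots,(\pi_k,q_k)$, repeats allowed, where $\pi_i\in\Pi$, the path $q_i$ has the same first node and the same last node as $\pi_i$, and
$$\sum_{i=1}^k\chi(\pi_i)=\sum_{i=1}^k\chi(q_i).$$
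\end{definition}

We will show that in a strongly metrizable system no rerouting changes any of its paths, while in any other simple system some rerouting changes all of its paths.

\begin{lemma}\label{lem:none}
If $S$ is strongly metrizable, then every rerouting of a subsystem of $S$ has $q_i=\pi_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $G$ be a witness for $S$, and let $R$ be a subsystem with node set $U$.
Every path $\pi$ of $R$ arises from a unique shortest path $\sigma$ of $G$, with both endpoints in $U$, by erasing the nodes outside $U$.
Indeed, this holds for $S$ itself, and it survives each operation by Fact \ref{fct:sub}: when $\pi$ is cut or loses an endpoint, we cut or trim $\sigma$ accordingly.

In particular, each step $(x,y)$ of $R$ comes from a unique shortest $x\leadsto y$ path of $G$ with no internal node in $U$.
For a path $p$ over $U$ made of such steps, let $\widehat p$ be the result of expanding every step into this shortest path.
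Then $p$ is recovered from $\widehat p$ by erasing the nodes outside $U$, and $\widehat\pi$ is a unique shortest path for every path $\pi$ of $R$.

In a rerouting of $R$, the $q_i$ together take the same steps as the $\pi_i$, equally often.
So the $\widehat q_i$ are defined, and
$$\sum_i w(\widehat q_i)=\sum_i w(\widehat\pi_i).$$
But $w(\widehat q_i)\ge w(\widehat\pi_i)$ for each $i$, with equality only if $\widehat q_i=\widehat\pi_i$.
Hence $\widehat q_i=\widehat\pi_i$, and so $q_i=\pi_i$, for all $i$.
\end{proof}

\begin{lemma}\label{lem:all}
If $S=(V,\Pi)$ is simple and not strongly metrizable, then it has a rerouting in which, for all $i$, the path $\pi_i$ has at least two nodes and $q_i\ne\pi_i$.
\end{lemma}
\begin{proof}
Let $H$ be the graph on $V$ whose edges are the steps of the paths in $\Pi$.
Consider the finitely many pairs $(\pi,q)$ in which $\pi\in\Pi$ has at least two nodes, and $q\ne\pi$ is a path in $H$ with the same endpoints and at most $2|V|$ steps.
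Apply Lemma \ref{lem:gordan} to the vectors $\chi(q)-\chi(\pi)$.
If its second alternative holds, then listing the $j$th pair $y_j$ times gives the desired rerouting.

Otherwise, there are weights $w$ on $H$ with $w(q)>w(\pi)$ for all of our pairs.
Let $c$ be a simple cycle of $H$.
Its first step is a step of some $\pi\in\Pi$, so we can splice one lap of $c$ into $\pi$ at a common node.
The resulting path $q$ has at most $2|V|$ steps, and therefore
$$w(c)=w(q)-w(\pi)>0.$$
Our pairs also compare each $\pi\in\Pi$ with every other simple path of $H$ between its endpoints (a one-node path has no such competitor).
By Fact \ref{fct:finite}, $(H,w)$ is a witness for $S$, a contradiction.
\end{proof}

\section{Main Characterization Theorems}\label{sec:main}

\subsection{Forwards Direction: From Polyhedral Pairs to Reroutings}\label{sec:forwards}

\begin{proof}[Proof of Theorem \ref{thm:dir}, $(1)\Rightarrow(2)$]
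Let $S$ be strongly metrizable.
It is simple and consistent by Fact \ref{fct:sub}.
Let $(T,T')$ be an oriented polyhedral pair, and suppose that $\phi(T)$ is a subsystem of $S$.
We show that $\phi(T)=\phi(T')$.
The case of $\phi(T')$ is symmetric, by exchanging the colors and reversing the orientation.

Let $\alpha_i$ and $\beta_i$ be the paths spelled by the colorful and the gray face at the $i$th endpoint edge.
This lists each face exactly once.
Since one color is read clockwise and the other counterclockwise, the two faces at any edge traverse it in the same direction.
For endpoint edges, this says that $\alpha_i$ and $\beta_i$ have the same first node and the same last node.
Every other edge contributes the same step to one colorful path and to one gray path.
Both properties survive $\phi$, so the pairs $(\phi(\alpha_i),\phi(\beta_i))$ form a rerouting of $\phi(T)$.
By Lemma \ref{lem:none}, $\phi(\alpha_i)=\phi(\beta_i)$ for all $i$.
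\end{proof}

\subsection{Backwards Direction: From Reroutings to Polyhedral Pairs}\label{sec:backwards}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
\foreach \pos/\na/\nb/\nc/\nd in {0/a/c/d/e, 3.7/a/d/c/f, 7.4/b/d/c/e, 11.1/b/c/d/f}{
\begin{scope}[shift={(\pos,0)}]
\fill[orange!45] (-1,0) arc (180:0:1) -- cycle;
\fill[gray!35] (-1,0) arc (180:360:1) -- cycle;
\draw[thick] (0,0) circle (1);
\draw[thick,dashed] (-1,0) -- (1,0);
\draw[thick,->] (180:1) arc (180:132:1);
\draw[thick,->] (90:1) arc (90:42:1);
\draw[thick,->] (180:1) arc (180:228:1);
\draw[thick,->] (270:1) arc (270:318:1);
\foreach \ang in {0,90,180,270}{\fill (\ang:1) circle (0.07);}
\node[left] at (-1,0) {$\na$};
\node[above] at (0,1.05) {$\nb$};
\node[below] at (0,-1.05) {$\nc$};
\node[right] at (1,0) {$\nd$};
\end{scope}}
\end{tikzpicture}
\end{center}
\caption{\label{fig:discs} The discs for the rerouting \eqref{eq:oct}, with endpoint edges dashed. Gluing each upper side to the lower side with the same labels gives the octahedron.}
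\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:dir}, $(2)\Rightarrow(1)$]
Let $S=(V,\Pi)$ be simple and consistent but not strongly metrizable.
We must find a forbidden image in $S$.
Take the rerouting from Lemma \ref{lem:all}.
Each $q_i$ differs from $\pi_i\in\Pi$ but has the same two distinct endpoints, so consistency gives
\begin{equation}\label{eq:outside}
q_i\notin\Pi\qquad\text{for all } i.
\end{equation}

For each $i$, take a disc in the plane, divided by its horizontal diameter into a colorful upper face and a gray lower face.
Write $\pi_i$ along the upper semicircle and $q_i$ along the lower one, as labeled corners running from the left end of the diameter to the right end (Figure \ref{fig:discs}).
By the definition of a rerouting, each step labels equally many upper and lower sides.
Match upper sides to lower sides carrying the same step, arbitrarily, and glue matched sides so that their labels agree.

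By Fact \ref{fct:glue}, the result is a compact surface without boundary.
Steps run clockwise on upper sides and counterclockwise on lower sides, so the orientations of the discs orient this surface.
Let $Q$ be any one of its components; it is a union of whole discs.
Each edge of $Q$ is a diameter or a matched pair of sides, and so borders one face of each color.
Mark the diameters as endpoint edges, so that each face has exactly one.

Let $T,T'$ be the systems spelled by the colorful and gray faces of $Q$, and let $\phi$ send each vertex of $Q$ to its label in $V$.
The paths of $\phi(T)$ are among the $\pi_i$, so $\phi(T)$ is a subsystem of $S$.
The system $\phi(T')$ contains some $q_i$, so $\phi(T')\ne\phi(T)$ by \eqref{eq:outside}.
In particular $T\ne T'$, and $(T,T')$ is an oriented polyhedral pair that violates condition~(2) of the theorem.
\end{proof}

\subsection{Undirected Setting}\label{sec:undirected}

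\begin{proof}[Proof of Theorem \ref{thm:undir}]
Lemmas \ref{lem:none} and \ref{lem:all} were proved for both settings, so only the references to orientation change.
In Section \ref{sec:forwards}, read $\alpha_i$ and $\beta_i$ starting from the same end of their common endpoint edge.
Every other edge contributes the same unordered step to each color, so we again obtain a rerouting.
In Section \ref{sec:backwards}, match sides carrying the same unordered step $\{u,v\}$, and glue $u$ to $u$ and $v$ to $v$.
The sentence that orients the surface is dropped, and the rest is unchanged.
\end{proof}

\subsection{Optional Cleanup}\label{sec:cleanup}

The main theorems are now proved, and we turn to Theorem \ref{thm:maps}.
The arguments apply to both settings.
We first dispose of very short paths, by a perturbation that is sketched in \cite{Bodwin19}.

\begin{lemma}\label{lem:short}
Let $S$ be simple and consistent, and let $p$ be a path of $S$ with at most two nodes.
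If $S-p$ is strongly metrizable, then so is $S$.
\end{lemma}
\begin{proof}
Let $H$ be a witness for $S-p$, with all edges that are not steps of $S-p$ discarded.
Its simple cycles have positive length, since each can be spliced into a unique shortest path.
If $p$ is a single node or an edge of $H$, then $H$ is a witness for $S$ by Fact \ref{fct:finite} or Fact \ref{fct:sub}, respectively.
Otherwise, add $p=(u,v)$ to $H$ as a new edge.
By Fact \ref{fct:finite}, it suffices to choose $w(p)$ to satisfy finitely many strict inequalities:
\begin{enumerate}
\item[(a)] each simple cycle has positive length;
\item[(b)] each path of $S-p$ is shorter than the other simple paths with its endpoints;
\item[(c)] $p$ is shorter than each simple $u\leadsto v$ path of $H$.
\end{enumerate}
If $H$ has no $u\leadsto v$ path, then any large $w(p)$ works.
Otherwise let $r$ be a shortest one, and first set $w(p)=w(r)$.
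Replacing $p$ by $r$ turns a path of the new graph into a path of $H$ of the same length.
This proves (a).
It also proves (b), because a competitor that uses $p$ turns into a path that contains $r$, and no path of $S$ contains $r$, by consistency with $p$.
Now decrease $w(p)$ slightly.
This preserves (a) and (b), and achieves (c).
\end{proof}

Next, let $Q$ be a two-colored polyhedron with edge set $E$ and no loops.
For each face $F$ and each subset $X\subseteq E$, take a copy $(F,X)$ of the polygon $F$.
Whenever an edge $e$ borders faces $F$ and $F'$, glue side $e$ of $(F,X)$ to side $e$ of $(F',X\sd\{e\})$ in the same way as in $Q$, where $\sd$ is symmetric difference.
Let $Q^*$ be a component of the resulting surface.
It inherits from $Q$ its colors, as well as any endpoint edges, vertex labels, and orientation.
Call a face \emph{simple} if its corners lie at distinct vertices.

\begin{lemma}\label{lem:cover}
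All faces of $Q^*$ are simple.
If all faces of $Q$ are simple and have at least three sides, then $Q^*$ is a polyhedral map.
\end{lemma}
\begin{proof}
Fix a corner of a face $(F,X)$, at a vertex $z$ of $Q^*$ that lies over the vertex $u$ of $Q$.
Let $e_1,\dots,e_d$ be the edges at $u$ in cyclic order, starting from this corner.
They are distinct because there are no loops, and $d\ge2$ because the colors alternate.
Walking around $z$, we cross copies of $e_1,\dots,e_d,e_1,\dots,e_d$ and then are back at the starting corner.
The subsets indexing the faces that we enter differ from $X$ by
$$\{e_1\},\ \{e_1,e_2\},\ \dots,\ \{e_1,\dots,e_d\},\ \{e_2,\dots,e_d\},\ \dots,\ \{e_d\},\ \emptyset.$$
Only the last difference is empty, so $(F,X)$ has just one corner at $z$.
This proves the first claim.
We also see that, for any other face $(F',X')$ at $z$, the set $X\sd X'$ is a nonempty run of consecutive edges at $u$.
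If it is a single edge, then the two faces are glued along that side.

Now assume that the faces of $Q$ are simple with at least three sides.
Then two consecutive edges at $u$ lead to different vertices, since they are consecutive sides of a face.
Suppose that distinct faces $(F,X)$ and $(F',X')$ share two vertices, lying over $u$ and $v$.
As $F$ is simple, $u\ne v$.
So $X\sd X'$ is a run of consecutive edges at $u$ that all lead to $v$, and hence it is a single edge $e$.
The two faces are thus glued along side $e$, and every vertex that they share is an end of this side.
No other side of $(F,X)$ has the same two ends, so the faces meet in exactly this edge.

Finally, two edges with the same ends would lie either on one colorful face, which is impossible for a simple face with at least three sides, or on two colorful faces that share two vertices.
The latter would share an edge, contradicting the two-coloring.
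\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Only the backwards direction needs proof.
Let $S$ be simple and consistent but not strongly metrizable.
By Lemma \ref{lem:short}, we may pass to the subsystem of paths with at least three nodes, whose path set we call $\Pi$.
Build the labeled polyhedron $Q$ as in Section \ref{sec:backwards} or \ref{sec:undirected}.
Each $q_i$ also has at least three nodes: otherwise it would be a step of a path in $\Pi$, and consistency would force $\pi_i=q_i$.
So all faces of $Q$ have at least three sides.
There are no loops, since each edge lies on a colorful face, whose corners have distinct labels.

By two applications of Lemma \ref{lem:cover}, $(Q^*)^*$ is a polyhedral map.
Each of its faces carries the same color and the same sequence of labels as a face of $Q$.
So the labeling still sends all colorful paths into $\Pi$ and all gray paths outside $\Pi$, and it again exhibits a forbidden image in $S$.
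\end{proof}

\end{document}
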